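\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Alexander polynomial as a factor of universal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
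\thanks{2020MSC: 57K16, 57K14, 16T05}

\begin{document}
\begin{abstract}
Let $\cO(G)$ be the Hopf algebra of regular functions on a complex affine group scheme $G$. We calculate the universal invariant of a long knot $K$ associated to $\cO(G)$. For connected $G$, it is the reciprocal of $\det\Delta_K(\Ad)$, where $\Delta_K$ is the Alexander polynomial; in general, this is multiplied by a sum over representations of the knot group. Kashaev's theorem is the case of the affine group of the line. We also prove that the same determinant splits off the universal invariant of any residually finite dimensional Hopf algebra containing $\cO(G)$ as a central Hopf sub-algebra. For quantum groups at roots of unity, this extends to all Lie types the factorisation into the ADO invariant and the inverse Alexander polynomial.
\end{abstract}
\maketitle

\section{Introduction}

A Hopf algebra $H$ with invertible antipode determines a universal invariant $Z_H(K)$ of long knots, which gathers in one central element the quantum invariants of all finite dimensional modules over the quantum double $D(H)$. The construction goes back to~\cite{Res,Law}, see also~\cite{Hab}, and it was put in this generality by Kashaev~\cite{K1}. Few closed formulas are known when $H$ is infinite dimensional. The basic one~\cite{K2} concerns the algebra $\mB_1=\C[a^{\pm1},b]$ of regular functions on the group $\operatorname{Aff}_1(\C)$ of affine transformations of the line:
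\begin{equation}\label{eq:kashaev}
Z_{\mB_1}(K)=\frac1{\Delta_K(a)}.
\end{equation}
Here $\Delta_K$ is the Alexander polynomial, with $\Delta_K(1)=1$ and $\Delta_K(t)=\Delta_K(1/t)$.

In this paper we determine $Z_H(K)$ for all commutative complex Hopf algebras, and we show that the Alexander factor persists in non-commutative Hopf algebras which contain one of them in their center.

We work over an algebraically closed field $\K$. Let $G$ be an affine group scheme whose Hopf algebra $\cO(G)$ is reduced. By Cartier's theorem~\cite{Wat}, this is no restriction in characteristic zero. If $G$ is algebraic with Lie algebra $\fg$, we define a regular function on $G$ by
\begin{equation}
\Delta_K^{\fg}(g):=\det\nolimits_{\fg}\Delta_K(\Ad_g).
\end{equation}
For $z\in G(\K)$, let $\chi_z\in D(\cO(G))$ be the group-like element given by the evaluation at $z$. On a finite dimensional module, let $1_z$ be the projector onto the generalised eigenspace of $\cO(G)$ corresponding to $z$. Finally, let $\pi_K$ be the knot group, with meridian $\mu$ and preferred longitude $\lambda$ as in Section~\ref{sec:state}.

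\begin{theorem}\label{thm-1}
For any reduced commutative Hopf algebra $H=\cO(G)$, one has
\begin{equation}\label{eq:thm-1}
Z_H(K)=\frac1{\Delta_K^{\fg}}\sum_{\rho}\chi_{\rho(\lambda)}1_{\rho(\mu)},
\end{equation}
where the sum runs over the homomorphisms $\rho\colon\pi_K\to G(\K)$ for which the conjugacy class of $\rho(\mu)$ is finite. If $G$ is connected, then $Z_H(K)=1/\Delta_K^{\fg}$.
\end{theorem}

On each finite dimensional $D(H)$-module, the sum is finite and the denominator is invertible. If $H$ is not finitely generated, then $\fg$ stands for the Lie algebra of any algebraic quotient of $G$ which is large enough for the given module. For $\operatorname{Aff}_1(\C)$, the eigenvalues of $\Ad$ are $1$ and $a$, and we recover~\eqref{eq:kashaev}, which is not used in the proof. Theorem~\ref{thm-1} also gives the universal invariants of all co-commutative Hopf algebras in characteristic zero (Corollary~\ref{cor-cocom}). For a connected complex algebraic group, it implies that the invariant is trivial if the group is nilpotent, and equivalent to the Alexander polynomial otherwise (Corollary~\ref{cor-dich}).

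Both factors in~\eqref{eq:thm-1} have precedents. For finite $G$, only the sum remains, and it is the count of colourings weighted by the longitude~\cite{Eis,K1}. The denominator is the counterpart of the fact that the perturbative invariants attached to the Lie algebra $\fg\ltimes\fg^*$ reduce to the Alexander polynomial~\cite{Naot,BND}. For a Borel subgroup of a semi-simple group, it is the product over positive roots known from the Melvin--Morton--Rozansky theorem~\cite{BNG}, which Nagasaka~\cite{Nag} has recently obtained from state sums. Gaussian calculations closely related to~\eqref{eq:kashaev} can be found in~\cite{Roz,BV,Bos}.

Now, let $H$ be any Hopf algebra with invertible antipode, and $A=\cO(G)$ a central Hopf sub-algebra. Restricting the R-matrix to the diagonal of $G\times G$, we obtain in Section~\ref{sec:central} a \emph{relative} state sum $Z_{H|A}(K)$. If $H$ is free of rank $n$ over $A$, then the restricted R-matrix is a sum of $n$ terms, whatever the module.

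\begin{theorem}\label{thm-2}
Let $G$ be a smooth connected algebraic group, and $A=\cO(G)$ a central Hopf sub-algebra of $H$ whose elements are separated by the restricted dual $H^o$.
\begin{enumerate}
\item[(i)] One has $Z_H(K)=Z_{H|A}(K)/\Delta_K^{\fg}$.
\item[(ii)] Let $L\subset G$ be a smooth closed subgroup with ideal $I_L\subset A$ and Lie algebra $\fl$, and put $H_L:=H/I_LH$. For any finite dimensional $D(H)$-module $V$, the subspace $V_L$ annihilated by $I_L$ is a $D(H_L)$-module, and
\begin{equation}\label{eq:thm-2}
Z_H(K)v=\frac{Z_{H_L}(K)}{\det_{\fg/\fl}\Delta_K(\Ad)}\,v\quad\forall v\in V_L.
\end{equation}
\end{enumerate}
\end{theorem}

No finiteness of $H$ over $A$ is required. The separation hypothesis holds whenever $H$ is residually finite dimensional, and one can always achieve this, without changing $Z_H$, by dividing $H$ by the common kernel of $H^o$. Disconnected groups are treated in Proposition~\ref{prop-fix}.

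The main examples are the quantum Borel algebras $U$ at roots of unity, in the form of De Concini and Kac. They have group-like elements $a_\alpha$ and root vectors $b_\alpha$ with central powers $b_\alpha^{N_\alpha}$, and we denote by $\bar U$ the quotient by these powers. The precise setting is given in Section~\ref{sec:roots}. It covers all Lie types at all roots of unity of order greater than three, as well as other Nichols algebras of diagonal type.

\begin{corollary}\label{cor-roots}
Let $v$ be a vector of a finite dimensional $D(U)$-module which is annihilated by all $b_\alpha^{N_\alpha}$, for example a highest weight vector. Then
\begin{equation}
Z_U(K)v=\frac{Z_{\bar U}(K)}{\prod_{\alpha}\Delta_K(a_\alpha^{N_\alpha})}\,v,
\end{equation}
where $\alpha$ runs over the positive (Cartan) roots.
\end{corollary}

The double $D(\bar U)$ is an unrolled small quantum group with a doubled Cartan part, and the eigenvalues of $Z_{\bar U}(K)$ on its Verma modules are the Akutsu--Deguchi--Ohtsuki (ADO) polynomials~\cite{ADO} and their higher rank versions. In rank one, this factorisation is due to Willetts~\cite{Wil}, see also~\cite{MW}. In higher rank, it was predicted for the conjectural series $F_K$ by Gukov, Hsin, Nakajima, Park, Pei and Sopenko~\cite{GHN}. In type $A$, Fang and Zhou~\cite{FZ} have proven rationality with this denominator, to all orders in the expansion around the root of unity. Corollary~\ref{cor-roots} is uniform in the type and identifies the numerator, but it says nothing about the higher orders or about $F_K$ itself.

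The proofs are based on one observation. If all elements of $A$ in the state sum are moved to the beginning of the knot, then the state sum becomes the trace of the pull-back by a map whose fixed points are the representations of the knot group. A formal version of the Atiyah--Bott fixed point formula~\cite{AB} evaluates this trace. For linear maps, that formula is MacMahon's Master theorem, which is the mechanism behind~\cite{Roz,K2,FZ}. The view of R-matrices as fibred over representations of the knot group is due to Kashaev and Reshetikhin~\cite{KR}. The method needs $G$ to be smooth, and we do not obtain a closed formula for non-reduced group schemes in positive characteristic.

\subsection*{Outline}
Section~\ref{sec:state} recalls the universal invariant as a state sum. Section~\ref{sec:central} describes how a central Hopf sub-algebra acts on modules over the double, and defines the relative state sum. Section~\ref{sec:fix} establishes the fixed point formula. Theorems~\ref{thm-1} and~\ref{thm-2} are deduced from it in Sections~\ref{sec:thm1} and~\ref{sec:thm2}, and Corollary~\ref{cor-roots} is proven in Section~\ref{sec:roots}.

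\section{Universal invariants as state sums}\label{sec:state}

We follow the conventions of~\cite{K1,K2} and use Sweedler's notation. The restricted dual $H^o$ consists of the linear forms on $H$ which vanish on an ideal of finite codimension. The double $D(H)$ is generated by the Hopf sub-algebra $H$ and by the image of a Hopf algebra inclusion $\jmath\colon H^{o,\mathrm{op}}\to D(H)$, with the relations
\begin{equation}\label{eq:double}
\jmath(f)h=\langle f_{(1)},h_{(1)}\rangle\langle f_{(3)},S(h_{(3)})\rangle\,h_{(2)}\jmath(f_{(2)}).
\end{equation}
The invariant $Z_H(K)\in(D(H)^o)^*$ is determined by its action on finite dimensional $D(H)$-modules. We fix such a module $V$, put $E:=\End(V)$, and use the same letters for elements of $D(H)$ and their images in $E$.

For a vector space $B$, we view the elements of $H^o\otimes B$ as linear maps $H\to B$, and we write $\jmath\colon H^o\otimes B\to E\otimes B$ for $\jmath\otimes\id$. Denoting by $\imath\colon H\to E$ the action of $H$, we put
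\begin{equation}
R_m:=\jmath(\imath\circ S^m)\in E\otimes E,\quad m\in\Z.
\end{equation}
Thus, $R_0$ is the image of the universal R-matrix. By the antipode axioms, $R_{-1}$ is the inverse of $R_0$ in $E\otimes E$, while $R_1$ and $R_{-2}$ are the inverses of $R_0$ and $R_{-1}$ in $E\otimes E^{\mathrm{op}}$.

As in~\cite{K1}, we represent $K$ by a diagram of writhe zero which is \emph{normal}, that is, all its local extrema are oriented from right to left. We number the crossings $1,\dots,c$ in the order in which their underpasses are met, and denote by $\epsilon_k$ the sign of the $k$-th crossing. The Reshetikhin--Turaev functor of~\cite{K1} assigns to this crossing the element $R_0^{\epsilon_k}$, unless both strands point to the right, in which case it assigns the inverse of $R_0^{-\epsilon_k}$ in $E\otimes E^{\mathrm{op}}$. In all cases, the weight is of the form
\begin{equation}
R_{m_k},\qquad (-1)^{m_k}=\epsilon_k.
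\end{equation}
The action of $Z_H(K)$ on $V$ is the \emph{state sum} of these weights: one places the first tensor factor of each weight on the underpass and the second on the overpass, and multiplies all factors from right to left in the order in which they are met along the knot.

\subsection{The Wirtinger map}
The underpasses cut the diagram into arcs $0,\dots,c$. Let $o(k)$ be the arc which passes over at the $k$-th crossing. The group $\pi_K$ has the Wirtinger presentation with generators $\mu_0,\dots,\mu_c$ and relations
\begin{equation}\label{eq:wirt}
\mu_k=\mu_{o(k)}^{-\epsilon_k}\mu_{k-1}\mu_{o(k)}^{\epsilon_k},\quad 1\le k\le c.
\end{equation}
The meridian and the longitude are $\mu=\mu_0$ and $\lambda=\mu_{o(1)}^{\epsilon_1}\cdots\mu_{o(c)}^{\epsilon_c}$.

For a group scheme $G$, we define $F\colon G\times G^c\to G^c$ by
\begin{equation}\label{eq:F}
F(g,y):=(g_{o(1)},\dots,g_{o(c)}),\qquad g_0:=g,\quad g_k:=y_k^{-\epsilon_k}g_{k-1}y_k^{\epsilon_k}.
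\end{equation}
By~\eqref{eq:wirt}, the fixed points of $F(g,\cdot)$ correspond bijectively to the representations $\rho$ of $\pi_K$ with $\rho(\mu)=g$, through the formula $y_k=\rho(\mu_{o(k)})$.

\section{Central Hopf sub-algebras}\label{sec:central}

Let $A=\cO(G)$ be a reduced central Hopf sub-algebra of $H$. For $x\in A$, relation~\eqref{eq:double} reads $\jmath(f)x=\langle f_{(2)},x_{(1)}S(x_{(3)})\rangle x_{(2)}\jmath(f_{(1)})$. Substituting this into the right hand side below, we obtain
\begin{equation}\label{eq:comm}
x\jmath(f)=\langle f_{(2)},S(x_{(1)})x_{(3)}\rangle\,\jmath(f_{(1)})x_{(2)}.
\end{equation}
Let $B$ be a commutative algebra and $y\in G(B)$. We say that $f\in H^o\otimes B$ \emph{lies over} $y$ if $f(xh)=x(y)f(h)$ for all $x\in A$ and $h\in H$. In that case, \eqref{eq:comm} becomes
\begin{equation}\label{eq:conj}
x\jmath(f)=\jmath(f)x^y,
\end{equation}
where $x^y\in A\otimes B$ is the function $g\mapsto x(y^{-1}gy)$.

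\subsection{Frames}
A \emph{frame} of $V$ consists of the following data:
\begin{itemize}
\item a finite closed subscheme $X=\Spec\Lambda$ of $G$, stable under conjugation, such that $A$ acts on $V$ through $\Lambda$;
\item elements $h_1,\dots,h_n\in H$ and $A$-linear maps $\beta_1,\dots,\beta_n\in H^o\otimes\Lambda$ such that
\begin{equation}\label{eq:frame}
\imath(h)=\sum_j\beta_j(h)h_j\quad\text{in }E,\quad\forall h\in H.
\end{equation}
\end{itemize}
We denote by $g\in X(\Lambda)$ the tautological point. As $S^2=\id$ on $A$, the map $\beta_j\circ S^m$ lies over $g^{(-1)^m}$.

If $H$ is free of finite rank over $A$, one can take for $h_j$ a basis and for $\beta_j$ the reductions of the dual basis. In general, we need the following lemma. For related co-flatness results, see~\cite{CK}.

\begin{lemma}\label{lem-inj}
Let $\cC\subset A^o$ be the image of $\cH:=H^o$ under the restriction map $f\mapsto\bar f$. Then $\cH$, with the co-action $f\mapsto f_{(1)}\otimes\bar f_{(2)}$, is an injective $\cC$-co-module.
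\end{lemma}
\begin{proof}
The co-action corresponds to the locally finite action $(xf)(h)=f(hx)$ of $A$. Let $\fm\subset A$ be the kernel of the co-unit $\varepsilon$. Let $\cH_n\subset\cH$ and $\cC_n\subset\cC$ be the subspaces annihilated by $\fm^{n+1}$, and $\cH_\infty$, $\cC_\infty$ their unions. These unions are generalised eigenspaces of $A$, so they are direct summands and $\cH_\infty\to\cC_\infty$ is onto. The subspace $\cH_0=(H/\fm H)^o$ is a Hopf sub-algebra, and $\bar f=\varepsilon(f)1$ for $f\in\cH_0$.

Sending $f$ to the bilinear form $(h,x)\mapsto f(hx)$ on $H\times\fm^n$, we get a map
\[
\sigma_n\colon\cH_n\to\cH_0\otimes(\cC_n/\cC_{n-1})
\]
with kernel $\cH_{n-1}$. It commutes with the left multiplication by $\cH_0$ and with the translations $f\mapsto f(h'\,\cdot\,)$, $h'\in H$. Its image is therefore a Hopf sub-module over $\cH_0$. By the fundamental theorem of Hopf modules~\cite{Sw}, this image is of the form $\cH_0\otimes U_n$.

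We claim that $\sigma_n$ is onto. Given $u\in\cC_n$, choose $f\in\cH_N$ with $\bar f=u$ and $N\ge n$ minimal. Suppose that $N>n$. Then $(\varepsilon\otimes\id)\sigma_N(f)=0$, so that $\sigma_N(f)=\sum_if_i\otimes u_i$ with $\varepsilon(f_i)=0$ and $u_i\in U_N$. Choose $f_i'\in\cH_N$ with $\sigma_N(f_i')=1\otimes u_i$. The element $f-\sum_if_if_i'$ belongs to $\cH_{N-1}$ and still restricts to $u$, which contradicts the minimality. Hence $N=n$, the class of $u$ belongs to $U_n$, and the claim follows.

Choose a linear projection $p\colon\cH_\infty\to\cH_0$. The co-module map
\[
\theta\colon\cH_\infty\to\cH_0\otimes\cC_\infty,\quad f\mapsto p(f_{(1)})\otimes\bar f_{(2)},
\]
respects the filtrations and induces the maps $\sigma_n$ on the graded pieces, so it is bijective. Extending $u\mapsto\theta^{-1}(1\otimes u)$ by zero to the other eigenspaces, we obtain a co-module map $\phi\colon\cC\to\cH$ with $\phi(1)=1$. We conclude by Doi's averaging argument~\cite{Doi}: the map
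\[
\cH\otimes\cC\to\cH,\quad f\otimes u\mapsto f_{(1)}\phi\big(S(\bar f_{(2)})u\big),
\]
is a co-module map and a left inverse of the co-action. Thus, $\cH$ is a direct summand of the co-free co-module $\cH\otimes\cC$.
\end{proof}

\begin{lemma}\label{lem-frame}
If $H^o$ separates the elements of $A$, then $V$ admits a frame.
\end{lemma}
\begin{proof}
Let $I\subset A$ be the annihilator of $V$, and $\Lambda:=A/I$. By~\eqref{eq:comm},
\[
S(\jmath(f_{(1)}))\,x\,\jmath(f_{(2)})=\langle f,S(x_{(1)})x_{(3)}\rangle x_{(2)}.
\]
If $x\in I$, then the left hand side annihilates $V$ for every $f\in H^o$. By the separation hypothesis, $S(x_{(1)})x_{(3)}\otimes x_{(2)}\in A\otimes I$. This means that $X=\Spec\Lambda$ is stable under conjugation.

Let $Q:=\imath(H)$. As $\Lambda\subset Q$, we have sub-co-modules $Q^*\subset\cH$ and $\Lambda^*\subset\cC$. Choose $h_1,\dots,h_n$ whose images generate $Q$ over $\Lambda$. The transpose of the surjection $\Lambda^n\to Q$ is an embedding $Q^*\to(\Lambda^*)^n$. By Lemma~\ref{lem-inj}, the inclusion $Q^*\subset\cH$ extends to a co-module map $(\Lambda^*)^n\to\cH$. Its components are $A$-linear maps $\beta_j\in H^o\otimes\Lambda$, and the extension property is~\eqref{eq:frame}.
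\end{proof}

Until the end of Section~\ref{sec:fix}, we use only the existence of a frame. In particular, the inclusion $A\subset H$ may be replaced there by any Hopf algebra homomorphism with central image.

\subsection{The relative state sum}
Fix a frame, and let $\nabla\colon E\otimes\Lambda\to E$ be the multiplication, $u\otimes x\mapsto ux$. Let $E_\Lambda\subset E$ be the commutant of $\Lambda$. If $f\in H^o\otimes\Lambda$ lies over $y=g^{\pm1}$, then~\eqref{eq:conj} gives
\[
x\,\nabla\jmath(f)=\nabla\jmath(f)\,x(y^{-1}gy)=\nabla\jmath(f)\,x\quad\forall x\in\Lambda.
\]
Hence $\nabla\jmath(f)\in E_\Lambda$, and we can define
\begin{equation}\label{eq:relR}
\bar R_m:=\sum_j\nabla\jmath(\beta_j\circ S^m)\otimes h_j\in E_\Lambda\otimes_\Lambda E_\Lambda.
\end{equation}
On the subspace of $V\otimes V$ where the two actions of $A$ coincide, $\bar R_m$ acts as $R_m$. We denote by $Z_{H|A}(K)\in E_\Lambda$ the state sum of our diagram with the weights $\bar R_{m_k}$. For connected $G$, its independence of the frame and of the diagram will follow from Theorem~\ref{thm-2}(i).

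\section{The fixed point formula}\label{sec:fix}

\subsection{A formal Lefschetz formula}
\begin{lemma}\label{lem-lef}
Let $B$ be a finite dimensional commutative local algebra, and let $O=B[[u_1,\dots,u_d]]$ and $J=(u_1,\dots,u_d)$. Let $\Phi$ be a $B$-algebra endomorphism of $O$ which preserves $J$ and whose matrix $\Phi'$ on $J/J^2$ has its entries in the maximal ideal of $B$. Let $\fa\subset\ker\Phi$ be an ideal containing a power of $J$ and such that $O/\fa$ is free over $B$. Then
\[
\Tr_B(p\,\Phi\mid O/\fa)=\frac{p(0)}{\det(1-\Phi')}\quad\forall p\in O.
\]
\end{lemma}
\begin{proof}
Take $N$ so large that $J^N\subset\fa$ and the $N$-th power of the maximal ideal of $B$ vanishes. The operator $p\,\Phi$ induces a map $O/\fa\to O/J^N$. Its two compositions with the projection $O/J^N\to O/\fa$ have the same trace, so we may calculate on $O/J^N$. On $J^i/J^{i+1}$, the operator acts as $p(0)\Sym^i\Phi'$. As $\Sym^i\Phi'=0$ for $i\ge N$, we can put $s=1$ in MacMahon's identity $\det(1-s\Phi')\sum_{i\ge0}s^i\Tr\Sym^i\Phi'=1$.
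\end{proof}

\subsection{The Alexander determinant}
Let $M(t)$ be the $c\times c$ matrix over $\Z[t^{\pm1}]$ of the linear map $\xi\mapsto(\eta_{o(1)},\dots,\eta_{o(c)})$, where
\begin{equation}\label{eq:lin}
\eta_0=0,\qquad\eta_k=t^{-\epsilon_k}\eta_{k-1}+(1-t^{-\epsilon_k})\xi_k.
\end{equation}
Notice that $M(1)=0$.

\begin{lemma}\label{lem-alex}
One has $\det(1-M(t))=\Delta_K(t)$.
\end{lemma}
\begin{proof}
Write~\eqref{eq:lin} as $N\eta=C\xi$, where $N$ is lower triangular and unipotent and $C=\operatorname{diag}(1-t^{-\epsilon_k})$. Then $M=\Pi N^{-1}C$ with $(\Pi\eta)_k=\eta_{o(k)}$, so that
\[
\det(1-M)=\det(1-N^{-1}C\Pi)=\det(N-C\Pi).
\]
The last matrix is the Alexander matrix of the presentation~\eqref{eq:wirt} with the column of $\mu_0$ removed. Hence the determinant is $\pm t^n\Delta_K(t)$ for some $n\in\Z$, see~\cite{CF}. The value at $t=1$ shows that the sign is positive. As $\Delta_K'(1)=0$, the derivative at $t=1$ gives
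\[
n=-\Tr M'(1)=-\sum_{k\le o(k)}\epsilon_k.
\]
The inequality $k\le o(k)$ means that the $k$-th crossing is first met as an underpass. By Whitney's formula~\cite{Whi}, the rotation number of a long knot diagram is, up to sign,
\[
\sum_{k\le o(k)}\epsilon_k-\sum_{k>o(k)}\epsilon_k.
\]
The rotation number of a normal diagram is zero, because its maxima and minima are equal in number and turn in opposite senses. The writhe is also zero, so both sums vanish and $n=0$.
\end{proof}

\subsection{The trace of the Wirtinger map}
Let $X=\Spec\Lambda\subset G$ be finite and stable under conjugation. Write $\Lambda=\bigoplus_{z\in X(\K)}\Lambda_z$, where $\Lambda_z=1_z\Lambda$ is local. If $G$ is not algebraic, we choose an algebraic quotient in which $X$ embeds, that is, a finitely generated Hopf sub-algebra of $A$ which maps onto $\Lambda$. We then denote by $\fg$ the Lie algebra of this quotient.

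Every such quotient is smooth, and the conjugacy class of $z\in X(\K)$ in it is finite, so that $z$ centralises its identity component. This has three consequences. First, $\Ad_z=1$, whence $\Delta_K^{\fg}$ is invertible in $\Lambda$. Second, if $G$ is connected, then $z$ is central. Third, the element $\gamma_z:=z^{-1}g\in G(\Lambda_z)$, which reduces to the identity, commutes with all points of $X(\K)$.

Let $\rho\colon\pi_K\to G(\K)$ be a homomorphism with $z=\rho(\mu)\in X(\K)$. All $\rho(\mu_k)$ belong to $X(\K)$, so that $\mu_k\mapsto\rho(\mu_k)\gamma_z$ is a representation in $G(\Lambda_z)$ which sends $\mu$ to $g$. It corresponds to the fixed point
\begin{equation}\label{eq:yrho}
y^\rho\in X^c(\Lambda_z),\qquad y^\rho_k:=\rho(\mu_{o(k)})\gamma_z,
\end{equation}
of $F(g,\cdot)$.

Put $P:=\Lambda^{\otimes c}=\cO(X^c)$. The map $F$ sends $X\times G^c$ into $X^c$. In particular, it induces a $\Lambda$-algebra endomorphism $F^*$ of the free $\Lambda$-module $\Lambda\otimes P$.

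\begin{lemma}\label{lem-trace}
For any $p\in P$, one has
\begin{equation}\label{eq:trace}
\Tr_\Lambda(p\,F^*)=\frac1{\Delta_K^{\fg}}\sum_{\rho\colon\rho(\mu)\in X(\K)}p(y^\rho).
\end{equation}
\end{lemma}
\begin{proof}
Passing to the chosen quotient changes neither $X$ nor the restriction of $F$ to $X\times X^c$, so we can assume that $G$ is algebraic. Fix $z\in X(\K)$ and put $B:=\Lambda_z$. The algebra $B\otimes P$ is the sum of its local components, indexed by the points of $X(\K)^c$. The diagonal block of $F^*$ on a component vanishes unless the point is fixed by $F(z,\cdot)$. Thus, only the components corresponding to representations $\rho$ with $\rho(\mu)=z$ contribute.

Fix such a $\rho$, and let $O$ be the completion of $B\otimes\cO(G^c)$ along the section $y^\rho$. As $G$ is smooth, $O$ is a power series ring over $B$. The map $F(g,\cdot)$ fixes the section and induces an endomorphism $\Phi$ of $O$. The ideal $\fa\subset O$ of $X^c$ is contained in $\ker\Phi$, because $F(g,\cdot)$ takes values in $X^c$. The quotient $O/\fa$ is the local component under consideration, and it is free over $B$.

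It remains to calculate the differential. At the point $y^\rho$, all elements $y_k$ and $g_k$ in~\eqref{eq:F} act on $\fg\otimes B$ by one and the same operator $T:=\Ad_{\gamma_z}=\Ad_g$. Putting $\xi_k=y_k^{-1}dy_k$ and $\eta_k=g_k^{-1}dg_k$ and differentiating~\eqref{eq:F} with $g$ fixed, we obtain~\eqref{eq:lin} with $t=T$. Hence $\Phi'$ is the transpose of $M(T)$. Its entries are in the maximal ideal of $B$, since $T$ reduces to the identity and $M(1)=0$. The blocks of $M(T)$ commute with each other, so that Lemma~\ref{lem-alex} gives
\[
\det(1-\Phi')=\det\nolimits_{\fg}\Delta_K(T)=\Delta_K^{\fg}(g).
\]
By Lemma~\ref{lem-lef}, the contribution of $\rho$ is $p(y^\rho)/\Delta_K^{\fg}(g)$.
\end{proof}

Taking for $p$ the idempotent of the point $(z,\dots,z)$, we see from~\eqref{eq:trace} that the image of $\Delta_K^{\fg}$ in $\Lambda$ does not depend on the choice of the algebraic quotient.

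\subsection{The state sum as a trace}
Fix a frame of $V$. Let $y_k\in X(P)$ be the $k$-th projection, and let $\beta_j^{(k)}\in H^o\otimes P$ be the map $\beta_j\circ S^{m_k}$ with values in the $k$-th tensor factor of $P$. It lies over $y_k^{\epsilon_k}$. Define
\[
W=\sum_iW_i\otimes p_i\in E\otimes P
\]
as the state sum, calculated in the algebra $E\otimes P$, in which the $k$-th crossing has the weight $\sum_j\jmath(\beta_j^{(k)})\otimes h_j$. We put $W(y^\rho):=\sum_iW_i\,p_i(y^\rho)\in E$.

\begin{proposition}\label{prop-fix}
For any frame of $V$, one has the equality in $E$
\begin{equation}
Z_H(K)=\sum_{\rho\colon\rho(\mu)\in X(\K)}W(y^\rho)\,(\Delta_K^{\fg})^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\{l_s\}$ be a basis of $\Lambda$ and $\{l^s\}$ the dual basis. By~\eqref{eq:frame},
\[
R_m=\sum_{j,s}\jmath(l^s\circ\beta_j\circ S^m)\otimes l_sh_j.
\]
For $p=x_1\otimes\dots\otimes x_c\in P$, let $W[p]\in E\otimes P$ be obtained from the state sum $W$ by inserting, for each $k$, the operator $x_k$ on the overpass of the $k$-th crossing. With $l_{\mathbf s}:=l_{s_1}\otimes\dots\otimes l_{s_c}$ and the dual basis $l^{\mathbf s}$, we have
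\begin{equation}\label{eq:partial}
Z_H(K)=\sum_{\mathbf s}(\id\otimes l^{\mathbf s})\,W[l_{\mathbf s}].
\end{equation}
We move each $x_k$ to the right end of the product, that is, to the beginning of the knot. It commutes with all $h_j$, and it has to pass the underpasses $o(k),\dots,1$, in this order. By~\eqref{eq:conj}, the $i$-th underpass replaces its argument by the conjugate under $y_i^{\epsilon_i}$. Comparing with~\eqref{eq:F}, we see that $x_k$ arrives as the function $x_k(g_{o(k)})\in\Lambda\otimes P$. Therefore, $W[p]=W\cdot F^*(p)$, and~\eqref{eq:partial} becomes
\[
Z_H(K)=\sum_iW_i\Tr_\Lambda(p_iF^*).
\]
It remains to apply Lemma~\ref{lem-trace}.
\end{proof}

\section{Proof of Theorem~\ref{thm-1}}\label{sec:thm1}

Let $A=H=\cO(G)$. The points of $G(\K)$ separate the elements of $H$. For finitely generated $H$, this is the Nullstellensatz. In general, it follows because $G(\K)$ maps onto the group of $\K$-points of any algebraic quotient~\cite[III, \S3, 7.6]{DG}. By the first part of the proof of Lemma~\ref{lem-frame}, the support $X$ of $V$ is stable under conjugation. We complete it to a frame by taking $n=1$, $h_1=1$ and $\beta_1=\ev_g$, the evaluation at the tautological point.

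Then $\beta_1^{(k)}$ is the evaluation at $y_k^{\epsilon_k}$. As $\jmath$ reverses the convolution product,
\[
W=\jmath(\ev_{y_c^{\epsilon_c}})\cdots\jmath(\ev_{y_1^{\epsilon_1}})=\jmath(\ev_w),\qquad w:=y_1^{\epsilon_1}\cdots y_c^{\epsilon_c}.
\]
By~\eqref{eq:yrho}, the value of $w$ at $y^\rho$ is $\rho(\lambda)\gamma_z^{\epsilon_1+\dots+\epsilon_c}=\rho(\lambda)$, where $z=\rho(\mu)$. Hence $W(y^\rho)=\chi_{\rho(\lambda)}1_{\rho(\mu)}$. The points of $X(\K)$ have finite conjugacy classes, and $1_z$ vanishes on $V$ for $z\notin X(\K)$. The function $\Delta_K^{\fg}$ is invariant under conjugation, so it is central by~\eqref{eq:comm}. Thus, Proposition~\ref{prop-fix} gives~\eqref{eq:thm-1}.

If $G$ is connected, then each $z\in X(\K)$ is central. The only representation with $\rho(\mu)=z$ sends all $\mu_k$ to $z$ and $\lambda$ to the identity, so that the sum equals $\sum_z1_z=1$. \qed

\begin{corollary}\label{cor-cocom}
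Let $H$ be a co-commutative Hopf algebra in characteristic zero. Any finite dimensional $D(H)$-module is a module over the double of the commutative Hopf algebra $H^o$, and $Z_H(K)$ acts on it as $Z_{H^o}(K^*)$, where $K^*$ is the mirror image of $K$.
\end{corollary}
\begin{proof}
The $H$-module $V$ is a co-module over $H^o$, so that any linear form on $H^o$ acts on $V$. We let $\xi\in(H^o)^{o,\mathrm{op}}$ act as the form $\xi\circ S$. If $\xi$ is the evaluation at $S(h)$, it acts as $h$, and the relation~\eqref{eq:double} of $D(H^o)$ reads
\[
h\jmath(f)=\langle f_{(1)},S(h_{(1)})\rangle\langle f_{(3)},h_{(3)}\rangle\jmath(f_{(2)})h_{(2)}.
\]
This is equivalent to the relation~\eqref{eq:double} of $D(H)$. For fixed $f$, the relation involves only the restriction of $\xi$ to a finite dimensional subspace of $H^o$, where any $\xi$ agrees with such an evaluation. Hence $V$ is a $D(H^o)$-module. Its R-matrix is $R_0^{-1}$ with the tensor factors exchanged. As $S^2=\id$, the two state sums agree after all crossings are switched.
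\end{proof}

\begin{corollary}\label{cor-dich}
Let $G$ be a connected complex affine algebraic group. If $G$ is nilpotent, then $Z_{\cO(G)}(K)=1$. Otherwise, $Z_{\cO(G)}(K)$ and $\Delta_K$ determine each other.
\end{corollary}
\begin{proof}
In the nilpotent case, all $\Ad_g$ are unipotent and $\Delta_K^{\fg}=1$. In general, $H=\cO(G)$ is a $D(H)$-module with respect to the multiplication and the action $\jmath(f)h=\langle f,h_{(1)}S(h_{(3)})\rangle h_{(2)}$. The powers of the ideal of the identity element are sub-modules of finite codimension. Therefore, $Z_H(K)$ determines the Taylor series of $\Delta_K^{\fg}$ at the identity. If $G$ is not nilpotent, it has a co-character whose weights $n_i\in\Z$ on $\fg$ are not all zero. Writing $\log\Delta_K(e^x)=\sum_{k\ge1}c_kx^{2k}$, we have along this co-character
\[
\log\Delta_K^{\fg}=\sum_{k\ge1}c_k\Big(\sum_in_i^{2k}\Big)x^{2k},
\]
which determines all $c_k$.
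\end{proof}

\section{Proof of Theorem~\ref{thm-2}}\label{sec:thm2}

(i) Choose a frame by Lemma~\ref{lem-frame}. All points $z\in X(\K)$ are central. For each of them, there is exactly one $\rho$ with $\rho(\mu)=z$, and $y^\rho=(g,\dots,g)$ over $\Lambda_z$. Let $W'\in E\otimes\Lambda$ be the image of $W$ under the multiplication $P\to\Lambda$. Then $\sum_\rho W(y^\rho)=\nabla W'$.

The element $W'$ is a sum of products of factors $\jmath(\beta_j\circ S^{m_k})$ and $h_j\otimes1$, and $\nabla$ sends each of these factors to $E_\Lambda$. If $u=\sum_iu_i\otimes x_i$ and $\nabla u'\in E_\Lambda$, then
\[
\nabla(uu')=\sum_iu_i(\nabla u')x_i=(\nabla u)(\nabla u').
\]
By induction on the number of factors, $\nabla W'$ is the state sum with the weights~\eqref{eq:relR}, that is, $\nabla W'=Z_{H|A}(K)$. Proposition~\ref{prop-fix} now gives the assertion. Notice that connectedness was used only to ensure that the points of $X(\K)$ are central.

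(ii) As $I_L$ is a Hopf ideal of $A$, the quotient $H_L$ is a Hopf algebra with invertible antipode, and $H_L^o\subset H^o$. The subspace $V_L$ is stable under $H$. If $x\in I_L$, then $x_{(1)}\otimes x_{(2)}\otimes x_{(3)}$ is a sum of terms each having one factor in $I_L$. For $f\in H_L^o$, the right hand side of~\eqref{eq:comm} therefore vanishes on $V_L$. Thus, $V_L$ is stable under $\jmath(H_L^o)$, and it is a $D(H_L)$-module.

Put $\Lambda_L:=\Lambda/I_L\Lambda=\cO(X\cap L)$. The subscheme $X\cap L$ is stable under conjugation by $L$, and its points are central. Being $A$-linear, the compositions $H\to\Lambda\to\Lambda_L$ of the maps $\beta_j$ with the projection vanish on $I_LH$. Together with the images of the $h_j$, they form a frame of $V_L$ for the homomorphism $\cO(L)\to H_L$. The kernel of $\Lambda\to\Lambda_L$ annihilates $V_L$, so that the operators entering~\eqref{eq:relR} restrict on $V_L$ to the corresponding operators of the new frame. Hence the two relative state sums agree on $V_L$. Applying the argument of part~(i) to both frames, we obtain
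\[
Z_H(K)\Delta_K^{\fg}v=Z_{H_L}(K)\Delta_K^{\fl}v\quad\forall v\in V_L.
\]
The restriction of $\Delta_K^{\fg}$ to $L$ is $\Delta_K^{\fl}\det_{\fg/\fl}\Delta_K(\Ad)$, and~\eqref{eq:thm-2} follows. \qed

\section{Quantum groups at roots of unity}\label{sec:roots}

Let $\K=\C$, and let $\mathbf q$ be a bicharacter of $\Z^r$ whose values $q_{ij}=\mathbf q(\alpha_i,\alpha_j)$ on the standard basis are roots of unity. Assume that the associated Nichols algebra $\mathcal B$ is finite dimensional. Let $\tilde{\mathcal B}$ be its distinguished pre-Nichols algebra~\cite{Ang}, and put
\[
U:=\tilde{\mathcal B}\,\#\,\C[\Z^r],\qquad\bar U:=\mathcal B\,\#\,\C[\Z^r].
\]
These Hopf algebras are generated by group-like elements $a_\gamma$, $\gamma\in\Z^r$, and by elements $b_1,\dots,b_r$ with
\[
a_\gamma b_j=\mathbf q(\gamma,\alpha_j)b_ja_\gamma,\qquad\Delta(b_j)=a_{\alpha_j}\otimes b_j+b_j\otimes1.
\]
In rank one, $U$ is the deformation $\mB_q$ of $\mB_1$ mentioned in~\cite{K2}.

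We use the following results of Angiono~\cite[Sections 3 and 4]{Ang}. The algebra $\tilde{\mathcal B}$ has a Poincar\'e--Birkhoff--Witt basis of ordered monomials in root vectors $b_\alpha$. The exponent of $b_\alpha$ is arbitrary if $\alpha$ is a Cartan root, and otherwise it is less than the order $N_\alpha$ of $\mathbf q(\alpha,\alpha)$. For Cartan roots, the elements $z_\alpha:=b_\alpha^{N_\alpha}$ satisfy $z_\alpha b_j=\mathbf q(N_\alpha\alpha,\alpha_j)b_jz_\alpha$. They generate a braided Hopf sub-algebra, and the quotient of $\tilde{\mathcal B}$ by the ideal they generate is $\mathcal B$.

Let $\Gamma\subset\Z^r$ be the subgroup of those $\gamma$ for which $\mathbf q(\gamma,\cdot)=\mathbf q(\cdot,\gamma)=1$. It has finite index. The setting of Corollary~\ref{cor-roots} is that
\begin{equation}\label{eq:cond}
N_\alpha\alpha\in\Gamma\quad\text{for every Cartan root }\alpha.
\end{equation}

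This can be arranged in every Lie type. Let $(c_{ij})$ be an indecomposable Cartan matrix of finite type with symmetrisers $d_i\in\{1,2,3\}$. Let $q$ be a root of unity of order greater than three, or greater than one in the simply laced case. Put
\[
q_{ii}=q^{d_i},\qquad q_{ij}=q^{d_ic_{ij}},\quad q_{ji}=1\quad(i<j).
\]
Then the roots of $\mathcal B$ are those of $(c_{ij})$, all of them are Cartan roots, and $\mathbf q(\alpha,\alpha)=q^{d_\alpha}$ with $d_\alpha=(\alpha,\alpha)/2$. If $\alpha=\sum_jn_j\alpha_j$, then the numbers $n_jd_j/d_\alpha$ are integers, being the coordinates of the co-root. Hence $q_{jj}^{N_\alpha n_j}=1$. As both $q_{ij}$ and $q_{ji}$ are powers of $q_{jj}$, condition~\eqref{eq:cond} holds.

\begin{proof}[Proof of Corollary~\ref{cor-roots}]
By~\eqref{eq:cond}, the elements $z_\alpha$ and $a_\gamma$, $\gamma\in\Gamma$, generate a central Hopf sub-algebra $A=\C[z_\alpha]\otimes\C[\Gamma]$ of $U$. It is a finitely generated domain, so that $G=\Spec A$ is a connected algebraic group. As $U$ is free of finite rank over $A$, every character of $A$ occurs in a finite dimensional $U$-module, and $U^o$ separates the elements of $A$.

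The equations $z_\alpha=0$ define a torus $L\subset G$, and $U_L=\bar U$. In the twice iterated co-product of $z_\alpha$, the component whose first and third factors have degree zero in the $b_j$ is $a_\alpha^{N_\alpha}\otimes z_\alpha\otimes1$. Therefore,
\[
z_\alpha(tgt^{-1})=a_\alpha^{N_\alpha}(t)\,z_\alpha(g)\quad\forall t\in L,\ g\in G.
\]
The differentials of the $z_\alpha$ at the identity form a basis of $(\fg/\fl)^*$. Hence the weights of $L$ on $\fg/\fl$ are the $a_\alpha^{N_\alpha}$, and the assertion follows from Theorem~\ref{thm-2}(ii).
\end{proof}

\end{document}
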